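# LOG–LOG RATE ESTIMATION, RUNNING MEANS AND A SHORT CONSISTENCY PROOF

Claude

*Autonomous unpublished manuscript*

A short proof is given for the main theorem of McElroy and Politis on estimating the growth rate of a statistic by log–log regression. The least squares slope is written as an average of deviations from a running mean, and one inequality then gives all the assertions on bias and variance. Two assertions of the published theorem are false as printed: consistency without an intercept needs more than boundedness in probability, and the stated bias rate fails for exponents $p\ge1$. Counterexamples are given, and both assertions are proved in a best possible corrected form. The remaining assertions are proved under their original hypotheses.

**1. Introduction.** Consider a positive statistic $T_n$, computed from observations $X_1,\dots,X_n$ of a time series, that grows or decays like an unknown power of $n$. The exponent can be estimated by regressing $\log T_k$ on $\log k$ for $k=1,\dots,n$. This idea was used for the tail index by Politis [7] and developed in general by McElroy and Politis [5]. For a related regression estimator of long memory, see Oesting, Rapp and Spodarev [6].

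The main result of [5] is its Theorem 3.1, which has four parts. The proof given there starts from Karamata's representation of a slowly varying function. It then uses Riemann sums for an unbounded integrand, two dominated convergence arguments and a double sum of covariances. We know of no later proof or correction.

The present proof keeps Karamata's representation and replaces the other steps by Cesàro averaging. Its key ingredient is the updating formula of Welford [8] for sums of products. When the regressor is $\log k$, that formula gives every observation nearly the same weight.

The theorem cannot be proved exactly as printed. Its four parts stand as follows.

- Parts (ii) and (iv) are proved as stated.
- Part (iii) is proved for $p<1$, with a logarithmic factor removed. It is false for $p\ge1$, where we obtain the sharp rates.
- Part (i) is false. We prove it under the weakest possible condition on the magnitudes of the regression errors. The condition is automatic for all the diverging statistics proposed in [5].

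Part (i) fails because bounds in probability need not survive averaging. This phenomenon is known; see Linero and Rosalsky [4] and Bibaut, Luedtke and van der Laan [1].

Section 2 introduces the two tools in a noise-free example. Section 3 states the theorem and discusses its hypotheses and its extension to scans. Section 4 gives the counterexamples. Proofs are collected in the Appendix, where the first three form the complete proof of the theorem.

## 2. A motivating example: a statistic without noise.

2.1. *Running means.* Suppose for now that $T_k=k^\gamma/L(k)$, where $L$ is positive, measurable and slowly varying. Put
$$x_k=\log k,\qquad \ell_k=\log L(k).$$
For any sequence $y=(y_k)$, write $\bar y_k=k^{-1}\sum_{j=1}^k y_j$. The slope of the regression of $y$ on $x$, with an intercept, is
$$\beta_n(y)=\frac{Q_n(y)}{Q_n(x)},\qquad Q_n(y)=\sum_{k=1}^n(x_k-\bar x_n)(y_k-\bar y_n),\qquad n\ge2. \tag{1}$$
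The map $\beta_n$ is linear, vanishes on constants and satisfies $\beta_n(x)=1$. In our example the estimated exponent is therefore $\gamma-\beta_n(\ell)$. The following classical facts distinguish $\ell$ from $x$.

PROPOSITION 2.1. *As $k\to\infty$, we have $x_k-\bar x_k\to1$, $\ \ell_k-\bar\ell_k\to0$ and $\ell_k=o(\log k)$.*

2.2. *The slope as an average.* The slope depends on $y$ only through the differences $y_k-\bar y_k$, and it is essentially their mean.

PROPOSITION 2.2. *Let $a_k=x_k-\bar x_{k-1}$ for $k\ge2$. Then $a_k\to1$, $Q_n(x)\sim n$ and*
$$\beta_n(y)=\frac1{Q_n(x)}\sum_{k=2}^n a_k\,(y_k-\bar y_k). \tag{2}$$
*Hence there is an absolute constant $C$ such that, for all $n\ge2$,*
$$\|\beta_n(y)\|\le\frac Cn\sum_{k=1}^n\|y_k-\bar y_k\|. \tag{3}$$
*Here $\|\cdot\|$ is the absolute value if the $y_k$ are numbers, and the standard deviation if they are square integrable random variables.*

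The two propositions give $\beta_n(\ell)\to0$, which settles the example. For a random statistic, we apply (3) twice more, once for the mean and once for the standard deviation.

## 3. The general rate estimation theorem.

3.1. *Assumptions and result.* The setting is that of [5], Section 3.1.

(a) For each $k$, $T_k=T_k(X_1,\dots,X_k)$ is a positive statistic, and $Y_k=\log T_k$.

(b) There are an unknown parameter $\lambda$, a slowly varying $L$ and a known invertible function $g$, continuous on an interval containing $\lambda$, such that
$$U_k=Y_k-g(\lambda)x_k+\ell_k$$
is $O_P(1)$ as $k\to\infty$.

(c) The estimators with and without an intercept are $\hat\lambda=g^{-1}(\hat g)$ and $\check\lambda=g^{-1}(\check g)$, where
$$\hat g=\beta_n(Y),\qquad \check g=\frac{\sum_{k=1}^n x_kY_k}{\sum_{k=1}^n x_k^2}.$$

The further assumptions, numbered as in [5], are
$$U_n\overset{\mathcal L}{\Longrightarrow}U\quad\text{and}\quad EU_n^2\to EU^2, \tag{4}$$
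$$EU_n-EU=O(n^{-p})\quad\text{for some }p>0, \tag{5}$$
$$\operatorname{Cov}(U_b,U_n)=O\big(b^{\gamma_1}n^{-\gamma_2}\tilde L(n)\big)\quad\text{for }b\le n, \tag{6}$$
where $0\le\gamma_1<\gamma_2$ and $\tilde L$ is slowly varying.

Two conventions are implicit in [5] and are kept here. First, the moments named in an assumption are finite. Second, $g^{-1}$ is continuous at $g(\lambda)$. The latter is automatic when $\lambda$ is interior to the interval in (b). At an endpoint, it is achieved by first truncating the slope to the image of that interval.

For part (i) we also need
$$\sum_{k=1}^n|U_k|=o_P(n\log n). \tag{7}$$

THEOREM 3.1. *Let* (a), (b) *and* (c) *hold, and let $n\to\infty$.*

(i) *Under* (7), $\check\lambda\xrightarrow{P}\lambda$.

(ii) *Under* (4), $E\hat g\to g(\lambda)$ *and* $\operatorname{Var}(\hat g)=O(1)$.

(iii) *Under* (5), *$E\hat g=g(\lambda)+A_1+A_2$, where $A_2=-\beta_n(\ell)\to0$ and*
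$$A_1=\begin{cases}O(n^{-p}),&p<1,\\ O(n^{-1}\log^2n),&p=1,\\ O(n^{-1}\log n),&p>1.\end{cases}$$

(iv) *Under* (4) *and* (6), $\operatorname{Var}(\hat g)\to0$ *and* $\hat\lambda\xrightarrow{P}\lambda$.

REMARK 3.1. In [5], part (i) is asserted without (7), and part (iii) is asserted with $A_1=O(n^{-p}\log n)$ for every $p>0$. Section 4 disproves both versions. The terms $A_1$ and $A_2$ are the same as in [5].

REMARK 3.2. The proof uses (6) only for $b=n$, where it gives $\operatorname{Var}(U_n)\to0$. Thus (4) and (6) together force $U$ to be constant, and part (iv) does not apply to a statistic with a nondegenerate limit law.

Part (iv) would remain true if (6) were required only for $b<n$. Indeed, the coefficients of the $Y_k$ in $\hat g$ have sum of squares $1/Q_n(x)$, so the Cauchy–Schwarz inequality gives
$$\operatorname{Var}(\hat g)\le Q_n(x)^{-1}\Big(\sum_{j,k\le n}\operatorname{Cov}(U_j,U_k)^2\Big)^{1/2}.$$
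The diagonal terms add up to $O(n)$ by (4). The others add up to $o(n^2)$, since $\max_{j<k}|\operatorname{Cov}(U_j,U_k)|\to0$.

3.2. *The condition in part* (i). The next result shows that (7) is mild and cannot be relaxed. It is not used in proving Theorem 3.1.

PROPOSITION 3.1. *Let* (a), (b) *and* (c) *hold.*

(i) *Condition* (7) *holds if $E|U_k|$ is finite for each $k$ and is $o(\log k)$. In particular, it follows from* (4).

(ii) *Condition* (7) *holds if $\sum_{k=1}^nY_k^2=O_P(n\log^2n)$. In particular, it holds if $k^aT_k$ is monotone in $k$ for some real $a$.*

(iii) *If $U_k\ge0$ for all $k$, then* (7) *is necessary for $\check g\xrightarrow{P}g(\lambda)$.*

By (iii), no weaker condition involving only the magnitudes $|U_k|$ can replace (7). By (ii), statement (b) alone suffices for sums of squares, absolute sample moments, maxima and ranges, whenever these are positive as (a) requires. In particular, the consistency of the tail index estimator in Proposition 2.2 of [5] is correct.

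3.3. *Scans.* A scan, as defined in [5], is a nested family of blocks of consecutive observations, one of each length $1,\dots,n$. Evaluating $T_k$ on the block of length $k$ gives one slope for each scan. Our proof of (ii)–(iv) uses only the mean and variance of each $U_k$, so it transfers directly to scans.

COROLLARY 3.1. *Let $\{X_t\}$ be strictly stationary. Parts* (ii)–(iv) *of Theorem* 3.1 *remain valid when $\hat g$ is replaced by the average of the slopes over any nonrandom collection of scans, which may depend on $n$. The assumptions need only hold for the blocks $(X_1,\dots,X_k)$.*

**4. Two counterexamples.** Let the $X_t$ be i.i.d. and uniform on $(\lambda-\frac12,\lambda+\frac12)$. Take $g(\lambda)=\lambda$, $L\equiv1$ and
$$T_k=k^{\bar X_k}e^{V_k},\qquad\text{so that}\qquad U_k=(\bar X_k-\lambda)\log k+V_k,$$
where $V_k$ is specified below. The term $(\bar X_k-\lambda)\log k$ has mean zero and variance $(\log^2k)/(12k)$.

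4.1. *Boundedness in probability is not enough.* Let $m_k\ge1$ be nondecreasing, with $m_k\to\infty$ and $m_k=o(k)$. Let $\xi_k$ be the indicator that the fractional part of $X_k$ is less than $1/m_k$. Such rare Bernoulli variables are also the device used in [1].

PROPOSITION 4.1. *If $V_k=m_k\xi_k\log k$, then $U_k\xrightarrow{P}0$ but $\check\lambda\xrightarrow{P}\lambda+1$. Moreover, $\sum_{k=1}^nY_k^2=O_P(m_n\,n\log^2n)$.*

This disproves part (i) as printed in [5]. Since $m_n$ may diverge arbitrarily slowly, it also shows that the order in Proposition 3.1(ii) is sharp.

4.2. *The bias rates are attained.* Let $\zeta$ denote the Riemann zeta function.

PROPOSITION 4.2. *If $V_k=k^{-p}$ with $p>0$, then* (4), (5) *and* (6) *hold with $U=0$, and*
$$A_1\sim\begin{cases}-p(1-p)^{-2}\,n^{-p},&p<1,\\ -\tfrac12\,n^{-1}\log^2n,&p=1,\\ -\zeta(p)\,n^{-1}\log n,&p>1.\end{cases}$$

Hence the bound $A_1=O(n^{-p}\log n)$ fails for every $p\ge1$.

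## APPENDIX: TECHNICAL PROOFS

We use Cesàro's lemma, that $y_k\to\theta$ implies $\bar y_k\to\theta$, and two textbook results that are also used in [5].

- *Karamata's representation* ([3], Theorem 1.3.1). If $L$ is slowly varying, then $\log L(t)=c(t)+\int_{t_0}^t\varepsilon(u)\,du/u$ for $t\ge t_0$, where $c(t)$ has a finite limit and $\varepsilon(u)\to0$.
- *Convergence of means* ([2], corollary to Theorem 25.12). If $U_n\overset{\mathcal L}{\Longrightarrow}U$ and $\sup_nEU_n^2<\infty$, then $EU_n\to EU$.

PROOF OF PROPOSITION 2.1. For any sequence $y$, summation by parts gives
$$y_k-\bar y_k=\frac1k\sum_{j=2}^k(j-1)(y_j-y_{j-1}).$$
So $(j-1)(y_j-y_{j-1})\to\theta$ implies $y_k-\bar y_k\to\theta$. For $y=x$ this holds with $\theta=1$.

By Karamata's representation, $\ell_k=c_k+z_k$, where $c_k$ converges and $z_k-z_{k-1}=o(1/k)$. Then $c_k-\bar c_k\to0$ and $z_k-\bar z_k\to0$, so $\ell_k-\bar\ell_k\to0$. Summing the increments of $z$ gives $\ell_k=o(\log k)$. □

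PROOF OF PROPOSITION 2.2. The numbers $y_j-\bar y_k$, $j\le k$, add up to zero. We may therefore center the $x_j$ in $Q_k(y)$ at $\bar x_{k-1}$, which gives
$$Q_k(y)=\sum_{j=1}^k(x_j-\bar x_{k-1})(y_j-\bar y_k)=Q_{k-1}(y)+a_k(y_k-\bar y_k).$$
The second equality holds because $\sum_{j<k}(x_j-\bar x_{k-1})=0$. This is Welford's formula. Since $Q_1(y)=0$, summing it over $k$ gives (2).

By Proposition 2.1, $a_k=\frac{k}{k-1}(x_k-\bar x_k)\to1$. Taking $y=x$ in Welford's formula shows that the increments of $Q_k(x)$ tend to 1, so $Q_n(x)\sim n$. Now (3) follows from (2) and the triangle inequality. □

PROOF OF THEOREM 3.1. *Part* (i). We have $0\le x_k\le\log n$ for $k\le n$, and $\sum_{k\le n}x_k^2\ge\frac n2\log^2\frac n2$. Hence
$$|\check g-g(\lambda)|=\frac{\big|\sum_{k\le n}x_k(U_k-\ell_k)\big|}{\sum_{k\le n}x_k^2}\le\frac{O(1)}{n\log n}\sum_{k\le n}\big(|U_k|+|\ell_k|\big). \tag{8}$$
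This is $o_P(1)$ by (7) and $\ell_k=o(\log k)$. Continuity of $g^{-1}$ gives (i).

*Parts* (ii)–(iv). By linearity, $\hat g=g(\lambda)+\beta_n(U_\cdot)-\beta_n(\ell)$, where $U_\cdot=(U_k)$. Thus $E\hat g=g(\lambda)+A_1+A_2$, with
$$A_1=\beta_n(EU_\cdot-EU),\qquad A_2=-\beta_n(\ell).$$
By (3) and Proposition 2.1, $A_2\to0$. Put $d_k=|EU_k-EU|$ and $\sigma_k=\operatorname{Var}(U_k)^{1/2}$. Whenever the moments involved are finite, (3) gives
$$|A_1|\le\frac Cn\sum_{k=1}^n(d_k+\bar d_k),\qquad \operatorname{Var}(\hat g)^{1/2}\le\frac Cn\sum_{k=1}^n(\sigma_k+\bar\sigma_k). \tag{9}$$

Under (4), $\sigma_k$ is bounded and $d_k\to0$. Then (9) gives (ii).

Under (5), $d_k=O(k^{-p})$. So $\bar d_k$ is $O(k^{-p})$, $O(k^{-1}\log k)$ or $O(k^{-1})$, according as $p<1$, $p=1$ or $p>1$. Averaging once more in (9) gives (iii).

Under (6), taking $b=n$ gives $\sigma_n^2=O(n^{\gamma_1-\gamma_2}\tilde L(n))$. This tends to zero, since $\log\tilde L(n)=o(\log n)$. Then (9) gives $\operatorname{Var}(\hat g)\to0$. Together with (ii), this yields $\hat g\xrightarrow{P}g(\lambda)$, and (iv) follows by continuity of $g^{-1}$. □

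PROOF OF PROPOSITION 3.1. Part (i) is Markov's inequality.

For (ii), the hypothesis and $\ell_k=o(\log k)$ give $\sum_{k\le n}U_k^2=O_P(n\log^2n)$. Let $F_n$ be the proportion of indices $k\le n$ with $|U_k|>\sqrt{\log n}$. The sequence $(U_k)$ is tight by (b), so
$$EF_n\le\sup_kP\big(|U_k|>\sqrt{\log n}\big)\to0.$$
By the Cauchy–Schwarz inequality,
$$\frac1n\sum_{k\le n}|U_k|\le\sqrt{\log n}+F_n^{1/2}\Big(\frac1n\sum_{k\le n}U_k^2\Big)^{1/2}=o_P(\log n),$$
which is (7).

If $k^aT_k$ is monotone, then $Y_k+a\log k$ lies between $Y_1$ and $Y_n+a\log n$ for $k\le n$. Hence, by (b),
$$\max_{k\le n}|Y_k|\le|Y_1|+|Y_n|+2|a|\log n=O_P(\log n),$$
and the hypothesis of (ii) holds.

For (iii), put $R_n=\sum_{k\le n}x_kU_k$. The contribution of $\ell$ to (8) tends to zero, so consistency of $\check g$ implies $R_n=o_P(n\log^2n)$. Since the $U_k$ are nonnegative, splitting the sum at $\sqrt n$ gives
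$$\sum_{k\le n}U_k\le U_1+\frac{R_{\lfloor\sqrt n\rfloor}}{\log2}+\frac{2R_n}{\log n}=o_P(n\log n).\qquad\square$$

PROOF OF COROLLARY 3.1. By stationarity, the law of $U_k$ is the same on every block of length $k$. The slope of each scan therefore has mean $E\hat g$ and obeys the standard deviation bound in (9). Both properties pass to an average of slopes. □

PROOF OF PROPOSITION 4.1. The fractional parts of the $X_k$ are i.i.d. and uniform on $[0,1)$. So the $\xi_k$ are independent, with $P(\xi_k=1)=1/m_k\to0$. It follows that $U_k\xrightarrow{P}0$.

Since $Y_k=(\bar X_k+m_k\xi_k)x_k$, we have
$$\check\lambda=\frac{\sum_{k\le n}x_k^2\bar X_k}{\sum_{k\le n}x_k^2}+\frac{\sum_{k\le n}x_k^2m_k\xi_k}{\sum_{k\le n}x_k^2}.$$
The first ratio is a weighted mean of the $\bar X_k$, with weights whose sum diverges. It tends to $\lambda$ almost surely by the strong law. The second ratio has mean 1 and variance at most
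$$\frac{m_n\sum_{k\le n}x_k^4}{\big(\sum_{k\le n}x_k^2\big)^2}=O(m_n/n)\to0.$$
Thus $\check\lambda\xrightarrow{P}\lambda+1$. The last assertion follows from $EY_k^2=O(m_k\log^2k)$ and Markov's inequality. □

PROOF OF PROPOSITION 4.2. Here $EU_k=k^{-p}$, and $\operatorname{Cov}(U_b,U_n)=(\log b)(\log n)/(12n)$ for $b\le n$. This verifies (4), (5) and (6).

For $y_k=k^{-p}$, the difference $y_k-\bar y_k$ is asymptotic to
$$-\frac{p}{1-p}\,k^{-p},\qquad -k^{-1}\log k\qquad\text{or}\qquad -\zeta(p)\,k^{-1},$$
according as $p<1$, $p=1$ or $p>1$. Each of these is the general term of a divergent series of constant sign, so the equivalents may be summed in (2). Since $a_k\to1$ and $Q_n(x)\sim n$, this gives the stated behavior of $A_1=\beta_n(y)$. □
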